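\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\trN}{\mathrm{tr}(\mathcal{N})}
\newcommand{\hit}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Destruction in several steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

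\begin{document}

\begin{abstract}
Farkas and Zdomskyy proved that the Laver-Prikry forcing $\LL(\I^*)$ $+$-destroys an analytic P-ideal $\I$ iff $\I$ is fragile. They asked whether non-fragile ideals also survive finite support iterations of $\LL(\I^*)$, and whether their invariants $\cov^*(\I,+)$ and $\non^*(\I,+)$ can be separated from the usual star-invariants. We settle these questions.

(1) We characterise the tall analytic P-ideals which can be $+$-destroyed by iterating Laver-Prikry forcings of non-pathological ideals, and deduce positive answers for all tall summable and density ideals and for $\trN$. (2) In general all the answers are negative: there is a non-fragile analytic P-ideal for which ZFC proves that both pairs of invariants coincide. (3) For every countable ordinal $\beta$ there is an analytic P-ideal $\I$ which the iteration of $\LL(\I^*)$ $+$-destroys in $\beta+2$ steps but not earlier.
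\end{abstract}

\maketitle

\section{Motivation}

\subsection*{Ideals and their destruction}
Our ideals live on countable sets, are proper, and contain the finite sets. As usual, $\I^+$ is the complement of $\I$, $\I^*$ is the dual filter, and $\I$ is {\em tall} if each infinite set has an infinite subset in $\I$. By Solecki's theorem \cite{So}, the analytic P-ideals are the ideals
\[\Exh(\varphi)=\big\{A\subseteq\om:\lim_n\varphi(A\setminus n)=0\big\}\]
where $\varphi$ is a lower semicontinuous submeasure. Such an ideal is tall iff $\varphi(\{n\})\to0$. It is {\em non-pathological} if $\varphi$ can be chosen to be a supremum of measures, and {\em summable} if $\varphi$ can be chosen to be a measure. If $\varphi(A)=\sup_n\varphi_n(A\cap P_n)$ for a partition $(P_n)$ into finite sets and (sub)measures $\varphi_n$, we get a {\em (generalised) density ideal}. The standard examples are the summable ideal $\I_{1/n}$, the density zero ideal $\mc Z$, and the ideal $\trN$ on ${}^{<\om}2$, whose submeasure assigns to $A$ the Lebesgue measure of the set of reals with an initial segment in $A$. All three are non-pathological.

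Following \cite{FZ}, a forcing notion {\em can $+$-destroy} a Borel ideal $\I$ if some condition forces that an $\I$-positive set is almost disjoint from all members of $\I\cap V$. It {\em $+$-destroys} $\I$ if every condition forces this. For tall $\I$ the related cardinal invariants (see \cite{BF,FZ}) are
\begin{align*}
\cov^*(\I,+)&=\min\big\{|\mc C|:\mc C\subseteq\I,\ \forall\,X\in\I^+\ \exists\,A\in\mc C\ |X\cap A|=\om\big\},\\
\non^*(\I,+)&=\min\big\{|\mc X|:\mc X\subseteq\I^+,\ \forall\,A\in\I\ \exists\,X\in\mc X\ |X\cap A|<\om\big\}.
\end{align*}
With $[\om]^\om$ in place of $\I^+$ we get the invariants $\cov^*(\I,\infty)\geq\cov^*(\I,+)$ and $\non^*(\I,\infty)\leq\non^*(\I,+)$ of \cite{HH}.

\subsection*{Laver-Prikry forcing and fragility}
Conditions of $\LL(\J^*)$ are trees $T\subseteq{}^{<\om}\om$ with a stem such that $\mathrm{ext}_T(t)=\{n:t\conc n\in T\}\in\J^*$ for each $t\in T$ extending the stem; they are ordered by inclusion. This forcing is $\sigma$-centered. The range of its generic real $\ell$ is almost disjoint from each member of $\J\cap V$ and has infinite intersection with each member of $\J^+\cap V$. For Borel $\I$, let $\LL_\alpha(\I^*)$ be the finite support iteration of length $\alpha$, with $\I$ reinterpreted at each stage.

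Put $\hit A=\{G\subseteq\om:G\cap A\neq\emptyset\}$. An ideal $\I$ is {\em fragile} if for some $Y\in\I^+$ and $f:Y\to[\om]^{<\om}$ we have $f^{-1}[\hit A]\in\I$ for all $A\in\I$, and $\bigcup f[H]\in\I^+$ for all infinite $H\subseteq Y$. Our starting point is the following result.

\begin{thm}[{Farkas, Zdomskyy \cite[Thm.~6.9]{FZ}}]\label{fz}
For an analytic P-ideal $\I$, the forcing $\LL(\I^*)$ can $+$-destroy $\I$ iff $\I$ is fragile.
\end{thm}

They also showed that $\I_{1/n}$, $\mc Z$, and $\trN$ are not fragile, and that the two covering numbers of $\trN$ differ in the random model. In \cite[Problem~6.10]{FZ} they asked the following about a non-fragile analytic P-ideal $\I$:
\begin{itemize}
\item[(Q1)] Is it true that no $\LL_\alpha(\I^*)$ can $+$-destroy $\I$?
\item[(Q2)] Is $\cov^*(\I,+)<\cov^*(\I,\infty)$ consistent?
\item[(Q3)] Is $\non^*(\I,\infty)<\non^*(\I,+)$ consistent?
\end{itemize}
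Preservation of $\om$-hitting families by Laver type forcings is characterised in \cite{BH} and \cite{CGH}, and further preservation properties of the coideal versions in \cite{GNR}. We are not aware of an earlier answer to (Q1)--(Q3).

\subsection*{The results}
Call an ideal $\J$ {\em measured} if each $Y\in\J^+$ carries finitely supported probability measures $\nu_i$ such that $\nu_i(B)\to0$ for all $B\in\J$. Non-pathological ideals are measured: take measures below $\varphi$ on finite subsets of $Y\setminus i$, with masses bounded away from $0$, and normalise them.

Given $\I=\Exh(\varphi)$ and $\eps>0$, an {\em $\eps$-sequence} is a sequence $(\mu_n)$ where $\mu_n$ is a finitely supported probability measure on $\{F\in[\om\setminus N_n]^{<\om}:\varphi(F)\geq\eps\}$ and $N_n\to\infty$.

\begin{thm}\label{A}
The following are equivalent for every tall analytic P-ideal $\I=\Exh(\varphi)$:
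\begin{itemize}
\item[(a)] Some finite support iteration of forcings $\LL(\J^*)$, with each $\J$ forced to be measured, can $+$-destroy $\I$.
\item[(b)] $\LL(\mc Z^*)$ $+$-destroys $\I$.
\item[(c)] For some $\eps>0$ there is an $\eps$-sequence such that $\mu_n\hit A\to0$ for all $A\in\I$.
\end{itemize}
If $\I$ is a summable ideal, a density ideal, or $\trN$, then these hold iff $\I$ is fragile.
\end{thm}

So for these classical ideals Theorem~\ref{fz} holds for iterations of every nonzero length, and (Q1)--(Q3) have positive answers (Corollary~\ref{sep}). In general, all three answers are negative.

\begin{thm}\label{B}
There is a tall generalised density ideal $\I$ which is not fragile, but for which {\rm ZFC} proves $\cov^*(\I,+)=\cov^*(\I,\infty)$ and $\non^*(\I,+)=\non^*(\I,\infty)$.
\end{thm}

Moreover, (Q1) cannot be repaired by assuming that $\I$ survives some fixed countable number of steps.

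\begin{thm}\label{C}
For every $\beta<\om_1$ there is a tall non-pathological generalised density ideal $\I$ such that $\LL_{\beta+2}(\I^*)$ $+$-destroys $\I$ but $\LL_{\beta+1}(\I^*)$ cannot.
\end{thm}

Section~\ref{tests} contains the forcing arguments. Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in Sections~\ref{avg}, \ref{equal}, and~\ref{long}, respectively. Section~\ref{que} lists what remains open.

\section{Tests}\label{tests}

Let $\I=\Exh(\varphi)$. We will often use that a union of finite sets $A_n$ with $\sum_n\varphi(A_n)<\infty$ belongs to $\I$. Throughout the paper $\A=\I\cap V$. In every ccc extension $\A$ is {\em $\sigma$-directed}: each countable subfamily has a $\subseteq^*$-upper bound in $\A$.

\begin{df}
A {\em test} $\tau$ consists of a finite set $a\subseteq\om$, its {\em support}, and an upward closed family of subsets of $a$. A set $A$ {\em passes} $\tau$ if $A\cap a$ is in this family. Let $\min\tau=\min a$, where $\min\emptyset=\infty$. An infinite family $(\tau_y)_{y\in Y}$ {\em escapes} if $\min\tau_y\to\infty$.

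An escaping sequence {\em evades} $\A$ if each $A\in\A$ passes only finitely many of its terms. A set $\T$ of tests {\em evades} $\A$ if some sequence from $\T$ does. It {\em $\J$-evades} $\A$ if there is an escaping family $(\tau_y)_{y\in Y}$ in $\T$ with $Y\in\J^+$ and $\{y:A\text{ passes }\tau_y\}\in\J$ for all $A\in\A$.
\end{df}

Both notions persist to larger models (for Borel $\J$). If $A\subseteq^*B$, then $B$ passes almost all terms of an escaping family which $A$ passes. Tests will be given by descriptions, and we fix a description of each test when necessary. Let $\mc H_\eps$ consist of the tests ``$A\cap F\ne\emptyset$'', with support $F$, where $\varphi(F)\geq\eps$.

\begin{fact}\label{basic}
{\rm(1)} Some $\I$-positive set is almost disjoint from all members of $\A$ iff $\mc H_\eps$ evades $\A$ for some $\eps>0$.

{\rm(2)} $\I$ is fragile iff, in $V$, $\mc H_\eps$ $\I$-evades $\A$ for some $\eps>0$.
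\end{fact}
\begin{proof}
A set is positive iff it contains an escaping sequence of finite sets of submeasure bounded away from $0$. This gives (1) and the ``if'' part of (2). The converse is \cite[Obs.~6.4]{FZ}: remove from $Y$ a member of $\I$ almost containing all $f^{-1}[\hit k]$, $k\in\om$. Then the sets $f(y)$ escape, and $\liminf_y\varphi(f(y))>0$, since otherwise infinitely many of them would have union in $\I$.
\end{proof}

\begin{lem}\label{diag}
If $\T_d$ $\J$-evades $\A$ for each $d\in\om$, then $\LL(\J^*)$ adds a sequence in $\prod_d\T_d$ evading $\A$.
\end{lem}
\begin{proof}
Take witnesses $(\tau^d_y)_{y\in Y_d}$ with $\min\tau^d_y\geq d$. In the extension choose $n_d\geq d$ with $\ell(n_d)\in Y_d$. For $A\in\A$ let $B_d=\{y:A\text{ passes }\tau^d_y\}\in\J$. By density, $\ell(n)\notin\bigcup_{d\leq n}B_d$ for almost all $n$. Hence $(\tau^d_{\ell(n_d)})_d$ evades $\A$.
\end{proof}

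The next two lemmas adapt the preservation arguments of \cite{BH}. The rank analysis, also used in \cite{FZ}, goes back to \cite{BD}.

\begin{lem}\label{limit}
Let $\PP_\lambda$ be a finite support iteration of ccc forcings of limit length, and let $\T_0\supseteq\T_1\supseteq\cdots$ be a sequence of sets of tests in $V$. If $\PP_\lambda$ can add a sequence in $\prod_d\T_d$ evading $\A$, then so can $\PP_\beta$ for some $\beta<\lambda$.
\end{lem}
\begin{proof}
We may assume $\mathrm{cf}(\lambda)=\om$, as otherwise each real appears at an earlier stage. Let $p$ force that $(\dot\tau_d)$ is such a sequence. Thinning it out, assume $p\Vdash\min\dot\tau_d\geq d$. Fix $\beta_i\nearrow\lambda$ with $p\in\PP_{\beta_0}$. In a $\PP_{\beta_i}$-extension below $p$, choose for each $d$ a value $\tau^i_d$ forced on $\dot\tau_d$ by some condition of the quotient. If the conclusion fails, some $A_i\in\A$ passes $\tau^i_d$ for infinitely many $d$. By the ccc, there is an $A\in\A$ which is forced by $p$ to almost contain all $A_i$.

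Take $q\leq p$ and $d_0$ such that $q$ forces that $A$ passes no $\dot\tau_d$ with $d\geq d_0$, and take $i$ with $q\in\PP_{\beta_i}$. In a $\PP_{\beta_i}$-extension below $q$, the set $A$ passes some $\tau^i_d$ with $d\geq d_0$. This contradicts the choice of $\tau^i_d$.
\end{proof}

A {\em $\J$-tree} is a well-founded tree $W\subseteq{}^{<\om}\om$ whose root is not a leaf and such that $\mathrm{ext}_W(t)\in\J^+$ for each non-leaf $t$. It is {\em $\T$-labelled} if each leaf $t$ carries a test $\tau_t\in\T$ with $\min\tau_t\geq t(0)$. A set $A$ {\em passes} $W$ if there is a $\J$-tree $W'\subseteq W$ such that each leaf $t$ of $W'$ is a leaf of $W$ and $A$ passes $\tau_t$. In this case each $B\supseteq^*A$ passes $W$ too.

\begin{lem}\label{tree}
Work in a ccc extension of $V$. If every $\T$-labelled $\J$-tree is passed by a member of $\A$, then $\LL(\J^*)$ forces that $\T$ does not evade $\A$.
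\end{lem}
\begin{proof}
Suppose that $T_0$ forces that $(\dot\tau_m)$ is an evading sequence from $\T$. Thinning it out, assume $T_0\Vdash\min\dot\tau_m\geq\dot\ell(m)$. We consider only nodes of $T_0$ extending its stem. For a fixed $m$, a node $t$ {\em favours} $\tau$ if no $T\leq T_0$ with stem $t$ forces $\dot\tau_m\neq\tau$. Nodes favouring some test have $m$-rank $0$, and a node has $m$-rank at most $\xi$ if $\J$-positively many of its immediate successors have $m$-rank below $\xi$. Every node has a rank. Otherwise there would be a condition with no ranked node extending its stem, whereas the stem of an extension deciding $\dot\tau_m$ has rank $0$.

For a node $s$ let $m=|s|$, and let $W_s$ consist of those $t$ for which $s\conc t\in T_0$ and the $m$-ranks of $s\conc(t\restriction i)$, $1\leq i\leq|t|$, strictly decrease. This is a $\J$-tree. Label each leaf $t$ by a test favoured by $s\conc t$; its minimum is at least $t(0)$. By $\sigma$-directedness, a single $A\in\A$ passes all $W_s$.

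Take $T\leq T_0$, with stem $s$, forcing that $A$ passes no $\dot\tau_m$ with $m\geq|s|$. As $T$ branches into sets from $\J^*$, there is a leaf $t$ of $W_s$ such that $s\conc t\in T$ and $A$ passes $\tau_t$. Some extension of $T$ then forces $\dot\tau_{|s|}=\tau_t$, a contradiction.
\end{proof}

\section{Fragility on average}\label{avg}

Say that $\A$ is {\em robust} (in a ccc extension) if for all $\eps>0$ and all $\eps$-sequences there is an $A\in\A$ with $\limsup_n\mu_n\hit A>0$. Thus Theorem~\ref{A}(c) says that $\A$ is not robust in $V$.

\begin{fact}\label{one}
If $\A$ is robust, then $A$ can be chosen with $\limsup_n\mu_n\hit A=1$.
\end{fact}
\begin{proof}
By $\sigma$-directedness, some $A\in\A$ maximises $c=\limsup_n\mu_n\hit A$. If $c<1$, pass to a subsequence along which $\mu_n\hit A\to c$, and condition these measures on the complement of $\hit A$. Robustness gives a set $B$ for the new sequence. A common $\subseteq^*$-upper bound of $A$ and $B$ contradicts maximality.
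\end{proof}

Let $\mc M_\eps$ consist of the tests ``$\mu\hit A>1/2$'', where $\mu$ is a rational probability measure on finitely many finite sets of submeasure at least $\eps$; the support is the union of these sets. By Fact~\ref{one} and rational approximation, $\A$ is robust iff no $\mc M_\eps$ with $\eps$ rational evades $\A$.

A name for a finite set may be decided in many small pieces along a Laver tree. To handle this, we count an unfinished set as a success: for a fixed $\eps>0$ put
\[S_A=\hit A\cup\{G\subseteq\om:\varphi(G)<\eps\}.\]

\begin{lem}\label{semi}
Let $\A$ be robust and let $\mu_i\to\mu$ weakly, where these are Borel probability measures on $\mc P(\om)$. Then there is a $B\in\A$ such that $\limsup_i\mu_i(S_A)\geq\mu(S_A)$ for every $A\supseteq^*B$.
\end{lem}
\begin{proof}
Choose $N_i\to\infty$ so slowly that the total variation distance between the laws of $G\cap N_i$ under $\mu_i$ and under $\mu$ tends to $0$. Fix $\gamma>0$ and let $E_i=\{G:\varphi(G\setminus N_i)>\gamma\}$. There is a $B_\gamma\in\A$ with
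\[\tag{$*$}\liminf_i\mu_i\{G\in E_i:(G\setminus N_i)\cap B_\gamma=\emptyset\}=0.\]
This is trivial if $\liminf_i\mu_i(E_i)=0$. Otherwise choose $M_i$ such that $E_i'=\{G:\varphi(G\cap[N_i,M_i))>\gamma\}$ satisfies $\mu_i(E_i\setminus E'_i)\to0$, and apply Fact~\ref{one} to the laws of $G\cap[N_i,M_i)$ conditioned on $E_i'$.

Let $A\supseteq^*B_\gamma$ and $D_i=\{G:G\cap N_i\cap A\neq\emptyset\text{ or }\varphi(G\cap N_i)<\eps-\gamma\}$. Once $B_\gamma\setminus N_i\subseteq A$, the set $D_i\setminus S_A$ is contained in the set from $(*)$. Therefore
\[\limsup_i\mu_i(S_A)\geq\liminf_i\mu_i(D_i)=\liminf_i\mu(D_i)\geq\mu\big(\hit A\cup\{G:\varphi(G)<\eps-\gamma\}\big).\]
Any $B\in\A$ almost containing all $B_{1/k}$ is as required.
\end{proof}

\begin{prop}\label{pres}
If $\A$ is robust and $\J$ is measured, then $\LL(\J^*)$ forces that $\A$ is robust.
\end{prop}
\begin{proof}
By Lemma~\ref{tree} it is enough to pass a given $\mc M_\eps$-labelled $\J$-tree $W$. Its leaves carry measures $\mu_t$, and we define $\mu_t$ at the other nodes by recursion. Let $\nu_i$ be measures on $\mathrm{ext}_W(t)$ witnessing that $\J$ is measured. After passing to a subsequence, $\mu_{t,i}=\sum_n\nu_i(\{n\})\mu_{t\conc n}$ converges weakly; let $\mu_t$ be the limit. By Lemma~\ref{semi} and $\sigma$-directedness, there is an $A\in\A$ with $\limsup_i\mu_{t,i}(S_A)\geq\mu_t(S_A)$ at all non-leaves $t$.

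Call $t$ good if $\mu_t(S_A)>1/2$. A good non-leaf has $\J$-positively many good successors, as otherwise $\limsup_i\mu_{t,i}(S_A)\leq1/2$. For $t\ne\emptyset$, the measure $\mu_t$ concentrates on subsets of $\om\setminus t(0)$. Hence the measure at the root is the point mass at $\emptyset\in S_A$, so the root is good. At a leaf, $\mu_t(S_A)=\mu_t\hit A$. Thus $A$ passes $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(b)$\to$(a) holds because $\mc Z$ is measured.

(a)$\to$(c): If (c) fails, then by Proposition~\ref{pres} and Lemma~\ref{limit}, $\A$ remains robust along the whole iteration. Applying this to point masses, we see that no $\mc H_\eps$ evades $\A$.

(c)$\to$(b): Let $\J$ be any tall summable or density ideal, with its defining submeasure $\psi$. For some $c>0$ there are finite sets, arbitrarily far out, on which $\psi$ is a measure of mass at least $c$ with arbitrarily small atoms. So we can choose finite sets $Y_0<Y_1<\cdots$, in distinct blocks in the density case, and a function $f$ mapping each $Y_n$ to the support of $\mu_n$, such that
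\[\tfrac c2\,\mu_n(\{F\})\leq\psi\big(Y_n\cap f^{-1}[\{F\}]\big)\leq c\,\mu_n(\{F\})\quad\text{for all }F.\]
Then $\bigcup_nY_n\in\J^+$ and $\psi(Y_n\cap f^{-1}[\hit A])\leq c\,\mu_n\hit A$. If $\J$ is a density ideal, it follows that $\mc H_\eps$ $\J$-evades $\A$. For $\J=\mc Z$, Lemma~\ref{diag} gives (b).

We turn to the last assertion. The ideals listed there are measured, so fragility implies (a). Assume (c). If $\I$ is a density ideal, take $\J=\I$ above to see that $\I$ is fragile.

If $\I$ is summable, let $\varphi$ be a measure; by (b), condition (c) does not depend on this choice. The same argument works once we arrange $\sum_n\mu_n\hit A<\infty$ for all $A\in\I$. There is an $\eta>0$ such that, for infinitely many $n$, $\varphi(A)<\eta$ implies $\mu_n\hit A\leq1/2$. Indeed, otherwise a union of finite counterexamples for $\eta=2^{-j}$ would contradict (c). Keep only such $n$, and thin out so that $\mu_n$ lives on subsets of a finite set $E_n$, with the $E_n$ pairwise disjoint. Let $A_n\subseteq E_n$ be maximal with $\mu_n\hit{A_n}\geq(2/\eta)\varphi(A_n)$. Then $\varphi(A_n)<\eta$, so $\mu_n\hit{A_n}\leq1/2$. By maximality,
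\[\mu_n\big(\hit A\setminus\hit{A_n}\big)\leq(2/\eta)\varphi(A\cap E_n)\quad\text{for every }A.\]
After conditioning $\mu_n$ on the complement of $\hit{A_n}$, we have $\sum_n\mu_n\hit A\leq(4/\eta)\varphi(A)$, as needed.

Finally, (c) is impossible for $\trN$. The branches $A_x=\{x\restriction k:k\in\om\}$ belong to this ideal and $\int\mu_n\hit{A_x}\,dx\geq\eps$ for every $n$, so (c) would contradict dominated convergence.
\end{proof}

\begin{cor}\label{sep}
Let $\I$ be $\trN$ or a tall non-fragile summable or density ideal, for example $\I_{1/n}$ or $\mc Z$. Then {\rm(Q1)--(Q3)} have positive answers for $\I$.
\end{cor}
\begin{proof}
As $\I$ is measured in every extension, Theorem~\ref{A} answers (Q1).

For (Q2), force with $\LL_{\om_2}(\I^*)$ over a model of CH. Then $\A$ witnesses $\cov^*(\I,+)\leq\om_1$, and the generic reals show $\cov^*(\I,\infty)\geq\om_2$.

For (Q3), start with $\mathrm{add}(\mc N)=\om_2$. Then any $\om_1$ members of $\I$ have a $\subseteq^*$-upper bound in $\I$ (see \cite[Sec.~7]{FZ}). Force with $\LL_{\om_1}(\I^*)$. The generic reals witness $\non^*(\I,\infty)\leq\om_1$. Given $\om_1$ positive sets, each has infinite intersection with a member of $\A$, and by the ccc these members have an upper bound in $\A$. Hence $\non^*(\I,+)>\om_1$.
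\end{proof}

\section{A non-fragile ideal with equal invariants}\label{equal}

Both of our constructions use the following submeasures. For a finite set $L$ and integers $\kappa\geq1$, $t\geq2$, the {\em gauge} on $L$ with {\em capacity} $\kappa$ and {\em base} $t$ is
\[g(A)=\min\big\{1,\log_t(1+|A\cap L|/\kappa)\big\}.\]
By concavity, $g$ is a submeasure and a supremum of measures. For $K\geq1$ we have:
\begin{itemize}
\item[(G1)] If $|A\cap L|\geq\kappa t$ then $g(A)=1$. If $|A\cap L|\leq K\kappa$ then $g(A)\leq\log_t(1+K)$.
\item[(G2)] If $|B\cap L|\geq|A\cap L|/K$ then $g(B)\geq g(A)-\log_tK$.
\end{itemize}
We also need the standard bound for a sum $X$ of independent indicator variables:
\[\tag{$\dagger$}\Pr(X\geq\kappa)\leq(e\,\mathbb EX/\kappa)^\kappa.\]

\subsection*{Grids and lists}
Let $u$ be a large even number, $t=u^{65}$, $U$ a set of size $u^{13}$, and $M=U^{65}$, so that $|M|=t^{13}$. The {\em grid} $R=M\times t^3$ has {\em columns} $\{x\}\times t^3$ and {\em rows} $M\times\{q\}$. Let $\vartheta$ be the maximum of the gauges of base $t$ on the columns, with capacity $t^2$, and on the rows, with capacity $t^7$. Call $A\subseteq R$ {\em thin} if $\vartheta(A)\leq\log_t2$, that is, if $A$ exceeds none of these capacities, and {\em thick} otherwise. If $\vartheta(A)<1$ then $|A|<t^{11}$, so $A$ meets less than a $u^{-130}$ fraction of the columns.

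\begin{lem}\label{thin}
Let $u$ be large enough and let $\mc E$ be a family of thick sets. Assume that either {\rm(a)} $|\mc E|\leq t^8$, or {\rm(b)} $|\mc E|\leq\exp(t^{1/4})$ and any two members of $\mc E$ have thick intersection. Then some thin set meets all members of $\mc E$.
\end{lem}
\begin{proof}
There is a set $Z$ meeting at most $t^8$ columns such that each $E\in\mc E$ satisfies $|E|\geq t^7$ or $|E\cap Z|\geq t^2$. In case (a), take one suitable column for each $E$ of size below $t^7$. In case (b), let $Z$ be a member of size below $t^7$, or $\emptyset$ if there is none.

Choose points independently, with probability $t^{-3/2}$ inside $Z$ and $t^{-13/2}$ outside. Each $E$ is missed with probability at most $\exp(-t^{1/2})$. The expected number of chosen points is at most $t^{3/2}$ in a column and at most $2t^{13/2}$ in a row. There are at most $2t^{13}$ rows and columns, so by $(\dagger)$ the chosen set works with probability tending to $1$ as $u\to\infty$.
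\end{proof}

Let $\Omega=\mc P(U)$ and let $\Lambda=[\Omega]^{\leq u}$ be the set of {\em lists}. Fix $\Gamma:\Omega\to[\Omega]^{\leq4}$ such that
\[S^-=\{H\in\Omega:\Gamma(H)\subseteq S\}\]
has at most $u/2$ elements for every list $S$. Such a map exists: if each $\Gamma(H)$ consists of four independent uniform elements, the probability of failure is at most $|\Omega|^{u}|\Omega|^{u/2}(u/|\Omega|)^{2u}=(u^4/|\Omega|)^{u/2}<1$.

\subsection*{The ideal}
We choose large even numbers $u_0<u_1<\cdots$ and index the objects above accordingly. We require
\[\log u_n\geq2\prod_{i<n}K_i,\quad\text{where}\quad K_i=2^{|R_i|+|\Omega_0|+\dots+|\Omega_i|}.\]
Let $P_m=\Lambda_0\times\dots\times\Lambda_{m-1}\times R_m$, and identify these sets with consecutive intervals of $\om$. A {\em code} for $P_m$ is a tuple $c=(c_0,\dots,c_m)$ with $c_j\subseteq\Omega_j$ for $j<m$ and $c_m\subseteq R_m$. It {\em covers} the point $(S_0,\dots,S_{m-1},r)$ if $r\in c_m$ or $c_j\nsubseteq S_j$ for some $j<m$. Its $j$th {\em cost} is $\log_{u_j}(1+|c_j|)$ for $j<m$, and $\vartheta_m(c_m)$ for $j=m$.

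Costs are subadditive under coordinatewise unions. Also, the $j$th cost of a union of $K$ codes exceeds the largest of their $j$th costs by at most $\log_{u_j}K$. Define the submeasure
\[\varphi_m(X)=\min\{\text{the largest cost of }c:c\text{ covers all points of }X\},\]
and let $\I=\Exh(\varphi)$ be the associated generalised density ideal. We have $\varphi_m(X)\leq\vartheta_m(X')$, where $X'$ is the projection of $X$ to $R_m$. In particular, $\I$ is tall.

Given a column $C\subseteq R_m$ and sets $T_j\in[\Omega_j]^{\leq u_j/2}$, the corresponding {\em box} consists of the points with $r\in C$ and $S_j\supseteq T_j$ for all $j<m$. Boxes have submeasure at least $1/2$: a code with all costs below $1/2$ does not cover the point given by $S_j=T_j\cup c_j$ and an $r\in C\setminus c_m$. In particular, $\I$ is proper.

\begin{prop}\label{nonfrag}
$\I$ is not fragile.
\end{prop}
\begin{proof}
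Let $Y\in\I^+$, let $(F_y)_{y\in Y}$ escape, and let $\eps\in(0,1)$ be such that $\varphi(F_y)\geq\eps$ for all $y$ and $\varphi_m(Y\cap P_m)>\eps$ for infinitely many $m$. By Fact~\ref{basic}, we need an $A\in\I$ meeting $F_y$ for $\I$-positively many $y$. We may assume $F_y\subseteq P_{n(y)}$. Then $n(y)\to\infty$, and the projection $F'_y\subseteq R_{n(y)}$ is thick for almost all $y$.

Fix a large $m$ as above and let $n_0=\min\{n(y):y\in Y\cap P_m\}$. We will find sets $A_n\subseteq R_n$ for $n\geq n_0$, almost all empty and each a union of at most $\log u_n$ thin sets, such that
\[\tag{$**$}\varphi_m\{y\in Y\cap P_m:F'_y\cap A_{n(y)}\neq\emptyset\}>\eps/2.\]
This suffices. The preimages of the $A_n$ in the blocks $P_n$ form a finite set of submeasure at most $\sup_{n\geq n_0}\log_{t_n}(1+\log u_n)$. This bound tends to $0$ as $m\to\infty$, so we can let $A$ be the union of these finite sets along a sparse sequence of $m$'s.

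For a {\em budget} $\beta=(\beta_j)_{j\leq m}$, a {\em $\beta$-code} is a code whose $j$th cost is at most $\beta_j$ for each $j$. A set is {\em $\beta$-large} if no $\beta$-code covers it. We start with $\beta_j=\eps$ and the $\beta$-large set $X=Y\cap P_m$. For each $n$ with $n_0\leq n<m$ in turn, we choose $A_n$, shrink $X$, and replace $\beta$ by
\[\beta'_j=\beta_j\ \ (j<n),\qquad\beta'_n=\beta_n-\log_{u_n}2,\qquad\beta'_j=\beta_j-\log_{u_j}K_n\ \ (j>n).\]
The total loss at $j$ is $0$ if $j<n_0$ and at most $\log_{u_j}\log u_j$ otherwise. So all budgets stay above $\eps/2$ if $m$ is large.

At stage $n$ put $E_y=F'_y$ if $n(y)=n$, and $E_y=R_n$ otherwise. For a code $c$ let
\[Z(c)=\bigcup\{E_y:y\in X\text{ is not covered by }c\}.\]
This set shrinks as $c$ grows, and it is thick if $c$ is a $\beta$-code. On $\beta'$-codes, the tuple $(c_0,\dots,c_n,Z(c))$ takes at most $K_n$ values. Choose one $\beta'$-code for each value, and let $c^*$ be their union. For a $\beta'$-code $c$ put $\tilde c=(c_0,\dots,c_n,c^*_{n+1},\dots,c^*_m)$. As $\tilde c$ contains the representative of $c$, we have $Z(\tilde c)\subseteq Z(c)$.

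If two $\beta'$-codes $c,d$ agree below $n$, then $\tilde c\cup\tilde d$ is a $\beta$-code, so $Z(\tilde c)\cap Z(\tilde d)$ is thick. As $|c_n|\leq u_n$, there are at most $(|\Omega_n|+1)^{u_n}\leq\exp(t_n^{1/4})$ possibilities for $c_n$. So for each of the at most $\log u_n$ values of $(c_0,\dots,c_{n-1})$, Lemma~\ref{thin}(b) gives a thin set meeting all the corresponding sets $Z(\tilde c)$. Let $A_n$ be the union of these thin sets. It meets $Z(c)$ for every $\beta'$-code $c$. Thus $\{y\in X:E_y\cap A_n\neq\emptyset\}$ is $\beta'$-large, and we take it as the new $X$.

It remains to treat those $y$ in the final $X$ with $n(y)\geq m$. Fix $(c_0,\dots,c_{m-1})$ within the final budget $\beta$. The points of $X$ not covered by $(c_0,\dots,c_{m-1},\emptyset)$ project onto a set of $\vartheta_m$-submeasure above $\beta_m$. By (G1), we can select at most $t_m^8$ of them whose projection still has this property. For each $n\geq m$, Lemma~\ref{thin}(a) gives a thin set meeting $F'_y$ for all selected $y$ with $n(y)=n$. Let $A_n$ be the union of these thin sets over the at most $\log u_m$ choices of $(c_0,\dots,c_{m-1})$. The set of all selected points is $\beta$-large, and $(**)$ follows.
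\end{proof}

The next proposition says that any $66$ successive destructions of $\I$ produce a $+$-destruction.

\begin{prop}\label{steps}
There is a map $\Phi:([\om]^\om)^{66}\to\I^+$, and there are sets $A_i=A_i(A,X_0,\dots,X_{i-1})\in\I$ for $i\leq65$, $A\in\I$, and $X_0,\dots,X_{i-1}\in[\om]^\om$, with the following property: if $X_i\cap A_i$ is finite for all $i\leq65$, then $\Phi(X_0,\dots,X_{65})\cap A$ is finite.
\end{prop}
\begin{proof}
Let $D\subseteq\om$ be infinite. A {\em request} on $D$ is a family $c$ of sets $c^m_j\subseteq\Omega_j$ ($m\in D$, $j\leq m$) with $\max_j\log_{u_j}(1+|c^m_j|)\to0$ as $m\to\infty$. It determines a set $A(c)\in\I$: for $m'>\min D$ and $m=\max(D\cap m')$, let $A(c)\cap P_{m'}$ be the set covered by $(c^m_0,\dots,c^m_m,\emptyset,\dots,\emptyset)$.

Given an infinite $X$, let $D'$ be the infinite set of those $m\in D$ for which $X$ meets some $P_{m'}$ with $\max(D\cap m')=m$. For $m\in D'$ let $S^m_0,\dots,S^m_m$ be the first $m+1$ coordinates of the least such point of $X$. We call $D'$ together with these lists the {\em answer} of $X$ on $D$; it does not depend on any request. If $X\cap A(c)$ is finite, then for almost all $m\in D'$ we have $c^m_j\subseteq S^m_j$ for all $j\leq m$.

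Let $D_0=\om$, and let $D_{i+1}$ and the lists $S^{m,i}_j$ be the answer of $X_i$ on $D_i$. For $i<65$ and $m\in D_{i+1}$, let $x^m_i$ be the first element of $U_m$ lying outside all those $H\in S^{m,i}_m$ which have density at most $u_m^{-2}$ in $U_m$. It exists because a list has at most $u_m$ members. For $m\in D_{66}$ let $F_m$ be the box given by the column over $(x^m_0,\dots,x^m_{64})$ and by $T_j=(S^{m,65}_j)^-$. Put $\Phi(X_0,\dots,X_{65})=\bigcup_{m\in D_{66}}F_m\in\I^+$.

Given $A\in\I$, fix codes $a^m$ covering $A\cap P_m$ whose largest costs tend to $0$. Let $B^m\subseteq U_m^{65}$ be the set of indices of the columns meeting $a^m_m$. For $m\in D_i$ let $B^m_i\subseteq U_m^{65-i}$ be its section at $(x^m_0,\dots,x^m_{i-1})$. For $i<65$ put
\[H^m_i=\big\{x\in U_m:\text{the section of $B^m_i$ at $x$ has density}\geq u_m^{2i+2-130}\big\}.\]
Let $A_i=A(c)$ for the following request on $D_i$, whose unspecified entries are empty. If $i<65$, then $c^m_m=\{H^m_i\}$. If $i=65$, then $c^m_j=\bigcup\Gamma[a^m_j]$ for $j<m$; this is a request since $1+4x\leq(1+x)^4$.

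Assume that all $X_i\cap A_i$ are finite, and let $m\in D_{66}$ be large. We show that $B^m_i$ has density below $u_m^{2i-130}$. For $i=0$ this follows from $\vartheta_m(a^m_m)<1$. If it holds for $i<65$, then $H^m_i$ has density below $u_m^{-2}$ and belongs to $S^{m,i}_m$. Hence $x^m_i\notin H^m_i$, which is the claim for $i+1$. Thus $B^m_{65}$ is a proper subset of a singleton, that is, the column of $F_m$ misses $a^m_m$. Also, $a^m_j\subseteq T_j$ for all $j<m$. So $a^m$ covers no point of $F_m$, and $F_m\cap A=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{nonfrag}, $\I$ is not fragile. Let $\mc C\subseteq\I$ with $|\mc C|<\cov^*(\I,\infty)$. Choose infinite sets $X_0,\dots,X_{65}$ in turn, with $X_i$ almost disjoint from $A_i(A,X_0,\dots,X_{i-1})$ for all $A\in\mc C$. Then $\Phi(X_0,\dots,X_{65})$ is a positive set almost disjoint from all members of $\mc C$. Dually, if $\mc X$ witnesses $\non^*(\I,\infty)$, then $\mc X$ is infinite and $\Phi[\mc X^{66}]$ shows $\non^*(\I,+)\leq|\mc X|$.
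\end{proof}

\section{Long iterations}\label{long}

In this section $V_\gamma$ denotes the extension by $\LL_\gamma(\I^*)$. Put $\bar\alpha=\alpha$ for finite $\alpha$, and $\bar\alpha=\alpha+1$ otherwise. Every successor ordinal has the form $\bar\alpha$. So to prove Theorem~\ref{C}, we fix $\alpha<\om_1$ and build an ideal which is $+$-destroyed in $V_{\bar\alpha+1}$ but not in $V_{\bar\alpha}$.

We use the fine Schreier families from Banach space theory:
\begin{gather*}
\mc S_0=\{\emptyset\},\qquad\mc S_{\xi+1}=\{\emptyset\}\cup\{\{d\}\cup s:s\in\mc S_\xi,\ 0<d<\min s\},\\
\mc S_\lambda=\bigcup_n\{s\in\mc S_{\xi_n}:\min s\geq n\}\quad\text{for a fixed sequence }\xi_n\nearrow\lambda.
\end{gather*}
By induction, $\mc S=\mc S_\alpha$ is closed under subsets and under {\em spreads}: if $\{d_1<\dots<d_k\}\in\mc S$ and $d_j\leq c_j$ for all $j$, then $\{c_1<\dots<c_k\}\in\mc S$. Also, under end-extension it is a well-founded tree whose rank function $o$ satisfies $o(\emptyset)=\alpha$. We write $s\conc d$ for $s\cup\{d\}$ when $d>\max s$, with $\max\emptyset=0$. By closure under spreads, if $o(s)>\xi$, then $s\conc d\in\mc S$ and $o(s\conc d)\geq\xi$ for all large $d$.

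\subsection*{The ideal}
Assign to each $n$ a {\em type}, a finite set of positive integers not in $\mc S$, so that each such set occurs infinitely often. We define consecutive intervals $P_n$ by recursion. Let $\{c_1<\dots<c_k\}$ be the type of $n$, and put $b=2+\sum_{i<n}|P_i|$ and $t_0=2b$. We choose integers with
\[\log t_{j+1}\geq2^{2^{t_j}}\qquad(0\leq j\leq k)\]
as follows. First choose $t_1,\dots,t_k$. Next let $G$ be the edge set of a finite bipartite graph of girth above $2^{t_k}$, with all degrees $t_1^3$ on one side and all degrees $t_1^{13}$ on the other. (Finite bipartite graphs with any two prescribed degrees $\geq2$ and arbitrarily large girth exist by \cite{girth}.) Finally choose $t_{k+1}>|G|$. All these objects depend on $n$.

The set of edges at a vertex is a {\em column} or a {\em row}, according as its size is $t_1^3$ or $t_1^{13}$. Let $P_n$ be the disjoint union of $G$ and of sets $L_1,\dots,L_k$ with $|L_j|=t_jt_{j+1}^3$. Columns, rows, and the $L_j$ are called {\em lines}. Let $\varphi$ be the supremum, over all blocks, of the following:
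\begin{itemize}
\item on each column, the gauge with capacity $t_1^2$ and base $t_1$;
\item on each row, the gauge with capacity $t_1^7$ and base $t_1$;
\item on $L_j$, the {\em main} gauge, with capacity $t_{j+1}^3$ and base $t_j$;
\item on $L_j$, the {\em auxiliary} gauge, which is $1/c_j$ times the gauge with capacity $t_{j+1}^2$ and base $t_{j+1}$.
\end{itemize}
Then $\I=\Exh(\varphi)$ is a tall non-pathological generalised density ideal. Let $\kappa_L$ be the least capacity used on the line $L$. Note that $\kappa_L^2/|L|\geq t_1$.

The idea is that each line $L_j$ spends one step of the iteration on lowering the probability that a small set meets a randomly chosen column, and that no $L_j$ can be skipped. The auxiliary gauge makes $L_j$ useless at a step which requires precision better than $1/c_j$.

\subsection*{Destruction}
Let $\mc U_\emptyset=\mc H_1$. Let $\mc U_{s\conc d}$ consist of the tests
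\[\text{``}\varphi\{y\in L:A\text{ passes }\tau_y\}>1/d\text{''},\]
where $L$ is finite, $\varphi(L)=1$, and $\tau_y\in\mc U_s$. The support is the union of $L$ and the supports of the $\tau_y$.

\begin{lem}\label{amp}
If $n$ has type $\sigma=\{c_1<\dots<c_k\}$ and $\log_{t_1}2\leq1/c_k$, then some test in $\mc U_\sigma$ supported in $P_n$ is passed by no $A$ with $\varphi(A\cap P_n)<1$.
\end{lem}
\begin{proof}
A random test of level $0$ is given by a uniformly chosen column. A random test of level $j$ has $L=L_j$, threshold $1/c_j$, and independent random tests of level $j-1$ as its $\tau_y$. Passing these tests depends only on $A\cap G$.

Fix $A\subseteq G$ with $\varphi(A)<1$, and let $p_j$ be the probability that $A$ passes at level $j$. As $A$ has fewer than $t_1^8$ points in each row, its density is below $t_1^{-5}$, so $p_0\leq t_1^{-2}$. Subsets of $L_j$ with at most $t_{j+1}^3$ points have submeasure at most $1/c_j$. Hence, by $(\dagger)$, $p_{j-1}\leq t_j^{-2}$ implies
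\[p_j\leq(e/t_j)^{t_{j+1}^3}\leq2^{-t_{j+1}}\leq t_{j+1}^{-2}.\]
Thus $p_k<2^{-|G|}$, and some test of level $k$ works for all $A$ at once.
\end{proof}

\begin{prop}\label{upper}
$\LL_{\bar\alpha+1}(\I^*)$ $+$-destroys $\I$.
\end{prop}
\begin{proof}
We show by induction on $\xi=o(s)$ that $\mc U_s$ $\I$-evades $\A$ in $V_{\bar\xi}$ for each $s\in\mc S$. The case $s=\emptyset$ and Lemma~\ref{diag} then finish the proof.

In $V_{\bar\xi}$ there is an evading sequence of tests $\tau^d\in\mc U_{s\conc d}$, indexed by all large $d$. Indeed, if $\xi=0$, then each $s\conc d$ is a type and Lemma~\ref{amp} applies. If $\xi>0$, write $\bar\xi=\gamma+1$. By the induction hypothesis, $\mc U_{s\conc d}$ $\I$-evades $\A$ in $V_\gamma$ for all large $d$, and Lemma~\ref{diag} applies.

Let $\tau^d$ be built from $(\tau_y)_{y\in L^d}$. Pass to a subsequence along which the $L^d$ are disjoint and $\sum1/d<\infty$. The tests $\tau_y$, $y\in\bigcup_dL^d$, then witness that $\mc U_s$ $\I$-evades $\A$.
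\end{proof}

\subsection*{Preservation}
We define {\em $(n,s)$-formulas}, which are statements about $A\cap P_n$, by recursion on $|s|$. The $(n,\emptyset)$-formulas are ``true'' and ``$A\cap F\neq\emptyset$'', where $F$ is a subset of a line $L$ of $P_n$ with $|F|>\kappa_L$. An $(n,s\conc d)$-formula is obtained by applying one of the following {\em gates} to a nonempty list of $(n,s)$-formulas, its inputs:
\begin{itemize}
\item An {\em $\wedge$-gate} has at most $b$ inputs and requires all of them to hold.
\item A {\em weak $j$-gate} ($1\leq j\leq k+1$) has at most $t_j^{13}$ inputs and requires at least a $1/\log t_j$ fraction of them to hold.
\item A {\em strong $j$-gate} ($1\leq j\leq k$) has at most $t_{j+1}^{13}$ inputs and requires at least a $1/\log t_j$ fraction of them to hold. It is allowed only if $c_j\geq d$.
\end{itemize}
There are finitely many $(n,s)$-formulas, and one of them is always true.

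Let $\mc F_0=[\om]^{\leq1}$. Put a finite set $a$ into $\mc F_{r+1}$ if, for some $m$, we have $a\cap m\in\mc F_r$ and $a\setminus(m+1)$ is covered by $|P_m|$ members of $\mc F_r$. These families are closed under subsets, and no infinite set has all its finite initial segments in $\mc F_r$. To see the latter for $r+1$, consider the witnesses $m$ for the initial segments of a counterexample. If they are unbounded, the same set is a counterexample for $r$. Otherwise, by K\"onig's lemma, a tail of it is a finite union of sets all of whose finite subsets lie in $\mc F_r$, and one of these is infinite.

Let $\T_s$ consist of the tests $\bigwedge_{n\in a}\Phi_n$, with support $\bigcup_{n\in a}P_n$, where $a\in\mc F_{|s|}$ and $\Phi_n$ is an $(n,s)$-formula. We allow $a=\emptyset$. The sets $\T_{s\conc d}$ decrease as $d$ grows.

\begin{lem}\label{delta}
Work in a ccc extension. If $\T_s$ does not $\I$-evade $\A$, then $\LL(\I^*)$ forces that $\T_s$ does not evade $\A$.
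\end{lem}
\begin{proof}
We verify the hypothesis of Lemma~\ref{tree}. Let $W$ be a $\T_s$-labelled $\I$-tree, and view tests as sequences of pairs $(n,\Phi_n)$ ordered by $n$. At each non-leaf $t$, recursively let $\tau_t$ be a maximal sequence for which
\[Y_t=\{y:\tau_t\text{ is an initial segment of }\tau_{t\conc y}\}\in\I^+.\]
It exists by the property of $\mc F_{|s|}$ just proved. For $y\in Y_t$ write $\tau_{t\conc y}=\tau_t\wedge\rho_y$, where $\rho_y\in\T_s$ is the rest of the sequence. By maximality, $\{y\in Y_t:\min\rho_y<N\}\in\I$ for every $N$. As $\I$ is a P-ideal, the $\rho_y$ escape on a positive subset of $Y_t$. By assumption, some $A_t\in\A$ passes $\rho_y$ for positively many $y$ from this subset.

Let $A\in\A$ almost contain all $A_t$. If $A$ passes $\tau_t$, then it passes $\tau_{t\conc y}$ for positively many $y$. Since $\min\tau_t\geq t(0)$ for $t\ne\emptyset$, the test at the root is the empty conjunction. Hence $A$ passes $W$.
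\end{proof}

\begin{lem}\label{gate}
If $\T_s$ $\I$-evades $\A$, then some sequence in $\prod_{d>\max s}\T_{s\conc d}$ evades $\A$.
\end{lem}
\begin{proof}
Let $(\tau_y)_{y\in Y}$ be a witness, with $\tau_y=\bigwedge_{n\in a_y}\Phi^y_n$. For $n\notin a_y$ let $\Phi^y_n$ be the always true formula. There are an $\eps>0$ and infinitely many $m$ for which some gauge $g$ on a line $L\subseteq P_m$ has $g(Y)>\eps$. If $g$ is the main gauge of $L_j$ and $m$ is large, then $|Y\cap L_j|>t_{j+1}^3$, so the auxiliary gauge of $Y$ equals $1/c_j$. Therefore, after thinning out the $m$'s and decreasing $\eps$, we may assume that either none of the chosen gauges is main, or all are and the corresponding $c_j$ tend to infinity.

Fix such an $m$. Colour $y\in Y\cap L$ by $a_y\cap m$ and the truth tables of the $\Phi^y_n$ for $n\in a_y\cap m$. There are at most $(2^{2^b}+1)^m\leq\log t_1$ colours. Let $Z$ be a largest colour class and $y_0\in Z$. Define $\tau^m=\bigwedge_{n\in a}\Phi_n$, where $a=\{m\}\cup\bigcup_{y\in Z}a_y\in\mc F_{|s|+1}$, as follows:
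\begin{itemize}
\item For $n<m$, apply an $\wedge$-gate to the single input $\Phi^{y_0}_n$.
\item For $n>m$, apply an $\wedge$-gate to $(\Phi^y_n)_{y\in Z}$.
\item For $n=m$, apply to $(\Phi^y_m)_{y\in Z}$ a weak $1$-gate if $L\subseteq G$, a weak $(j+1)$-gate if $g$ is the auxiliary gauge of $L_j$, and a strong $j$-gate if $g$ is its main gauge.
\end{itemize}
The tests $\tau^m$ escape, and for each $d$ almost all of them belong to $\T_{s\conc d}$.

Let $t\geq t_1$ be the base of $g$. If $A$ passes $\tau^m$, then it passes $\tau_y$ for at least $|Y\cap L|/(\log t)^2$ points $y\in Y\cap L$. By (G2), for large $m$ these points form a set of submeasure above $\eps/2$. So each $A\in\A$ passes only finitely many $\tau^m$, and a subsequence is as required.
\end{proof}

\begin{lem}\label{block}
Let $s\in\mc S$ and $r=|s|$. If $n$ is large enough, then every $(n,s)$-formula is satisfied by some $A\subseteq P_n$ with $\varphi(A)\leq\log_{t_1}(2r+3)$.
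\end{lem}
\begin{proof}
View the formula as a tree with $r$ levels of gates, the leaves having height $0$. For each leaf there is a $j\leq\min(k,r+1)$ such that no strong $j$-gate lies on its branch. This is clear if $k>r$. If $k\leq r$ and all $j$ occur, then there are distinct $d_1,\dots,d_k\in s$ with $d_j\leq c_j$. The type of $n$ is then a spread of a subset of $s$, although it is not in $\mc S$. Give each leaf whose line lies in $G$ such a $j$ as its {\em colour}.

\smallskip
{\em Step 1: pruning.} For $j=1,\dots,\min(k,r+1)$ in turn, we prune the tree so that the lines of the remaining leaves of colour $j$ belong to a set $\mc L_j$ of lines whose union is a forest. Put
\[N=t_j^{13r},\qquad\Delta=t_1^{13},\qquad\theta_j=2^{-N(\Delta+1)^2}/(r+1).\]
Call the $\wedge$-gates, the weak $i$-gates with $i\leq j$, and the strong $i$-gates with $i<j$ {\em narrow}, and the other gates {\em wide}. Narrow gates have at most $t_j^{13}$ inputs.

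Given a set $\mc L$ of lines of $G$, assign values to the nodes of the current tree. A leaf gets $0$ if it has colour $j$ and its line is not in $\mc L$, and $1$ otherwise. A narrow gate gets the product of the values of its current inputs, and a wide gate gets their average. Equivalently, descend from the root, following all inputs at narrow gates and one independently chosen uniform input at each wide gate. This reaches at most $N$ leaves, and the value of the root is the probability that all of them have value $1$.

Now choose $\mc L$ at random. Select each line of $G$ independently with probability $1/2$. Link two selected lines if their vertices are at distance at most $2$, and discard all linked components with more than $N$ lines. Then $\bigcup\mc L$ is a forest. Indeed, each edge of a cycle in it has an endpoint from $\mc L$, and these endpoints lie in one component. So the cycle would have length at most $2N$, which is less than $2^{t_k}$ for large $n$.

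A given set of at most $N$ lines is contained in $\mc L$ whenever its members are selected and no other line within distance $2$ of them is. This has probability at least $(r+1)\theta_j$. By Fubini's theorem we can fix $\mc L_j$ for which the root has value at least $(r+1)\theta_j$.

Keep the root, and keep a node of height $h$ if its parent is kept and its value is at least $(h+1)\theta_j$. Then:
\begin{itemize}
\item a kept leaf of colour $j$ has its line in $\mc L_j$;
\item a kept narrow gate keeps all its current inputs;
\item a kept wide gate keeps at least a $\theta_j$ fraction of them;
\item a kept strong $j$-gate keeps all of them, since no leaf of colour $j$ lies below it and so all values there are $1$.
\end{itemize}
Thus $\wedge$-gates and $1$-gates never lose inputs, and an $i$-gate loses inputs only at stages $j<i$. By the growth condition, if $n$ is large, then $\theta_{i-1}^{r+1}\geq2/\log t_i$ for all $2\leq i\leq k+1$. So in the end each surviving $i$-gate has at least a $2/\log t_i$ fraction of its original inputs.

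\smallskip
{\em Step 2: choosing $A$.} Root the components of each forest $\bigcup\mc L_j$. For each $j$ and each $L\in\mc L_j$, choose $\kappa_L$ independent uniform points of $L$, excluding the edge leading to the parent of its vertex. Also choose $\kappa_{L_i}$ independent uniform points of each $L_i$. Let $A$ be the set of all chosen points. Any line $L\subseteq G$ receives at most $\kappa_L+1$ points from each forest: its own choices and the edge to its parent. Hence $\varphi(A)\leq\log_{t_1}(2r+3)$ by (G1).

A surviving leaf on a line $L$ fails with probability at most $(1-\kappa_L/|L|)^{\kappa_L}\leq e^{-t_1}$. The original subformula at a surviving node of height $h$ then fails with probability at most $b^he^{-t_1}$, by induction on $h$. At an $\wedge$-gate this is the union bound. Any other gate can fail only if more than half of its surviving inputs fail, so Markov's inequality costs a factor $2\leq b$. Since $b^re^{-t_1}<1$ for large $n$, some choice of $A$ satisfies the formula.
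\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We show by induction on $\xi$ that, if $s\in\mc S$ and $o(s)\geq\xi$, then it is forced that $\T_s$ does not evade $\A$ in $V_{\bar\xi}$.

Let $\xi=0$. By Lemma~\ref{block}, the terms of an escaping sequence from $\T_s$ are passed by finite sets whose submeasures tend to $0$. The union of a sparse subsequence of these sets lies in $\I$ and passes infinitely many terms.

Let $\xi>0$, write $\bar\xi=\gamma+1$, and suppose that $\T_s$ evades $\A$ in $V_{\gamma+1}$. By Lemmas~\ref{delta} and~\ref{gate}, $V_\gamma$ contains an evading sequence in $\prod_d\T_{s\conc d}$. Such a sequence can therefore exist in $V_{\bar\zeta}$ for some $\zeta<\xi$: if $\xi=\zeta+1$ then $\gamma=\bar\zeta$, and if $\xi$ is a limit then $\gamma=\xi$ and Lemma~\ref{limit} applies. Choose $d$ with $o(s\conc d)\geq\zeta$. A tail of the sequence lies in $\T_{s\conc d}$, which contradicts the induction hypothesis.

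In particular, $\T_\emptyset$ does not evade $\A$ in $V_{\bar\alpha}$. For each $\eps>0$, every sufficiently distant finite set of submeasure at least $\eps$ contains more than $\kappa_L$ points of some line $L$. Hence no $\mc H_\eps$ evades $\A$ in $V_{\bar\alpha}$, and $\LL_{\bar\alpha}(\I^*)$ cannot $+$-destroy $\I$. Together with Proposition~\ref{upper}, this proves the theorem.
\end{proof}

\section{Further questions}\label{que}

\subsection*{The possible lengths}
Let $\I$ be a tall analytic P-ideal, and suppose that some $\LL_\gamma(\I^*)$ can $+$-destroy it. By Lemma~\ref{limit}, the least such $\gamma$ is a successor. Fragile ideals give $\gamma=1$, and Theorem~\ref{C} gives every countable $\beta+2$. Among countable ordinals, this leaves one case.

\begin{prob}
Can the least such $\gamma$ be $\lambda+1$ for a countable limit ordinal $\lambda$?
\end{prob}

\subsection*{A general criterion}
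Theorem~\ref{A} decides what all measured ideals can do together. We do not have a comparable criterion for iterations of $\LL(\I^*)$ alone which covers all analytic P-ideals, and by Theorem~\ref{C} survival of a fixed countable number of steps is not one. Our arguments also rely on the $\sigma$-directedness of $\I\cap V$.

\begin{prob}
Find a combinatorial characterisation of the analytic P-ideals, or of the Borel ideals $\I$, which no $\LL_\gamma(\I^*)$ can $+$-destroy.
\end{prob}

\begin{thebibliography}{9}
\bibitem{BD} J.~E.~Baumgartner, P.~Dordal, {\em Adjoining dominating functions}, J. Symbolic Logic 50 (1985).
\bibitem{BF} J.~Brendle, J.~Fla\v{s}kov\'a, {\em Generic existence of ultrafilters on the natural numbers}, Fund. Math. 236 (2017).
\bibitem{BH} J.~Brendle, M.~Hru\v{s}\'ak, {\em Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic 74 (2009).
\bibitem{CGH} D.~Chodounsk\'y, O.~Guzm\'an, M.~Hru\v{s}\'ak, {\em Mathias--Prikry and Laver type forcing; summable ideals, coideals, and $+$-selective filters}, arXiv:1501.02400.
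\bibitem{FZ} B.~Farkas, L.~Zdomskyy, {\em Ways of destruction}, arXiv:1812.01480 (numbering as in the preprint).
\bibitem{girth} Z.~F\"uredi, F.~Lazebnik, \'A.~Seress, V.~A.~Ustimenko, A.~J.~Woldar, {\em Graphs of prescribed girth and bi-degree}, J. Combin. Theory Ser. B 64 (1995).
\bibitem{GNR} O.~Guzm\'an, F.~S.~Nieto-de la Rosa, U.~A.~Ramos-Garc\'ia, {\em Properties of Laver forcing associated with a co-ideal expressed via the Kat\v{e}tov order}, arXiv:2601.09061.
\bibitem{HH} F.~Hern\'andez-Hern\'andez, M.~Hru\v{s}\'ak, {\em Cardinal invariants of analytic P-ideals}, Canad. J. Math. 59 (2007).
\bibitem{So} S.~Solecki, {\em Analytic ideals and their applications}, Ann. Pure Appl. Logic 99 (1999).
\end{thebibliography}

\end{document}
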